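# Ultimate information per readout on a Gaussian environment from an arbitrarily controlled qubit probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much one readout of a qubit probe can reveal about a parameter of classical stationary Gaussian noise, for arbitrary unitary control and at any coupling strength. The established benchmark, derived for control described by a single filter function, is a relative error of $2.48/\alpha$ per readout, where $\alpha$ bounds the logarithmic sensitivity of the signal attenuation. We show that the true limit lies between $1/\kappa$ and $2/\kappa$, where $\kappa\ge\alpha$ also accounts for the dispersive part of the spectrum. The limit is exactly $2/\kappa$ for all-pole spectra, and exactly $2$ for the correlation time of Lorentzian noise. For the coupling strength, and for the correlation time of differentiable noise, there is no positive limit. For generalized Ornstein-Uhlenbeck noise we find the exact growth exponents of the information in these cases, and show that a relative error $\varepsilon$ requires $\Theta(\log(1/\varepsilon))$ readouts instead of $\Theta(\varepsilon^{-2})$.

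## I. Introduction

A controlled qubit can serve as a spectrometer of its environment. In many platforms, preparing and reading the qubit costs far more than exposing it to the noise. The relevant question is then *how much information on the environment one readout can carry*.

Zwick, Álvarez and Kurizki [1] answered this question for control whose effect is to attenuate the coherence by $e^{-\mathcal J}$, where $\mathcal J$ is the overlap of a filter function with the noise spectrum. If a bath parameter $x_B$ satisfies $|x_B\,\partial\mathcal J/\partial x_B|\le\alpha\mathcal J$, its relative error after $N_m$ readouts obeys

$$
\varepsilon\ge\frac{\varepsilon_0}{\alpha\sqrt{N_m}},\qquad \varepsilon_0\approx2.48. \tag{1}
$$

They also found filters that attain this bound. Later studies of correlation times and diffusion restriction lengths use the same framework [2-4].

Several results suggest that noncommuting control can do more. It improves the information per shot on a qubit frequency [5,6], and it gives access to the dispersive part of a noise spectrum [7]. Second-order frequency shifts have been used to sense radio-frequency fields [8]. Kannan, Venkatesh and Cotler proved that noncommuting sequences outperform commuting ones for the band power of a multitone signal [9]. For repeated uses of a memoryless qubit channel under unital control, Zhou determined when the information is bounded and when it grows linearly [10]. Other limits on noise estimation count interrogation time and allow ancillas or repeated measurements [11-13]. To our knowledge, the limit per readout for correlated noise under arbitrary control has remained open.

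We treat this problem without a weak-coupling approximation (Sec. II). The limit is governed by one number, computed from the Laplace transform of the noise correlation function (Sec. III A). This number is infinite for most of the parameters studied in Ref. [1] (Sec. III B). A protocol that slowly turns the coupling axis improves on Eq. (1) for every spectrum considered (Sec. IV A). A cycle of noncommuting rotations attains the optimal growth of the information with time, both for the coupling strength and for the correlation time (Secs. IV B and IV C). It leads to an estimator that needs exponentially fewer readouts than Eq. (1) allows (Sec. V). The derivations are in the appendices.

## II. Response of an arbitrarily controlled probe to an environmental parameter

The probe evolves under

$$
H(t)=\tfrac12\xi(t)\sigma_z+H_c(t). \tag{2}
$$

Here $\xi$ is a real, centered, stationary Gaussian process with correlation function $C(t)=\langle\xi(t)\xi(0)\rangle$ and variance $C(0)=g^2>0$. We set $\theta=\ln x_B$. *A prime always denotes $\partial/\partial\theta$.* We assume that $C$ and $C'$ are jointly continuous in $(\theta,t)$, that $C'$ is bounded in $t$, and that $C(t)\to0$ as $t\to\infty$.

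A run consists of a preparation, a controlled evolution of duration $T$, and one readout. The control $H_c(t)$ is arbitrary and may be randomized. This includes unread projective measurements, which are random $\pi$ rotations. There is no ancilla, and no readout or reset within a run. As in Ref. [1], the other bath parameters are known and different runs see independent noise.

In the frame of the control, the Bloch vector obeys

$$
\dot{\mathbf v}=\xi(t)L(t)\mathbf v,\qquad L(t)\mathbf v=\mathbf n(t)\times\mathbf v, \tag{3}
$$

where the control determines the coupling axis $\mathbf n(t)$. We allow every measurable $\mathbf n$ with $|\mathbf n|\le1$. Such controls are limits of sequences of ideal pulses, so they do not change the suprema below (Appendix A).

Let $\mathbf r=\langle\mathbf v(T)\rangle$. The quantum Fisher information (QFI) on $\theta$ is [14]

$$
\mathcal F=\sup_{\mathbf u}\frac{(\mathbf u\cdot\mathbf r')^2}{1-(\mathbf u\cdot\mathbf r)^2}\ \ge\ |\mathbf r'|^2, \tag{4}
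$$

where $\mathbf u$ runs over unit vectors with $|\mathbf u\cdot\mathbf r|<1$. We write $\mathcal F_*(T)$ for its supremum over runs of duration at most $T$, and $\mathcal F_*=\sup_T\mathcal F_*(T)$. The QFI is convex, so randomization does not increase these suprema. Fisher information adds over runs, even adaptively chosen ones. Hence locally unbiased estimators obey $\varepsilon\ge(N_m\mathcal F_*)^{-1/2}$.

The filter-function description corresponds to $\mathbf n(t)=f(t)\mathbf e_3$ with $f$ real. The attenuation factor is then $\mathcal J=Q[f]$, where

$$
Q[f]=\iint_{t_1>t_2}\overline{f(t_1)}\,C(t_1-t_2)\,f(t_2)\,dt_1dt_2. \tag{5}
$$

Control along two axes gives access to *complex* $f$. To lowest order, $\operatorname{Re}Q$ is then an attenuation and $\operatorname{Im}Q$ is a noise-induced rotation.

## III. Optimal estimation under arbitrary control

### A. Ultimate bounds per readout

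Let

$$
\chi(s)=\int_0^\infty e^{-st}C(t)\,dt.
$$

On the imaginary axis this is the time-ordered spectrum [7]. Its real part is $\pi g^2S(\omega)$, with $S$ the normalized spectral density, and its imaginary part is the Kramers-Kronig partner. The quantity that replaces $\alpha$ is

$$
\kappa=\sup_{\operatorname{Re}s>0}\frac{|\chi'(s)|}{\operatorname{Re}\chi(s)}
=\sup_{f}\frac{|Q'[f]|}{\operatorname{Re}Q[f]}. \tag{6}
$$

The second supremum is over nonzero, bounded, compactly supported complex $f$ (Appendix A). If $C$ and $C'$ are integrable, the first may be evaluated on the imaginary axis. Restricting $f$ to real functions gives the best constant $\alpha$ in Eq. (1), so $\kappa\ge\alpha$.

Our central result is that, *for every noise process of Sec. II and at any coupling strength*,

$$
\boxed{\ \frac{\kappa^2}{4}\le\mathcal F_*\le\kappa^2.\ } \tag{7}
$$

The upper bound is derived in Appendix B and the lower bound in Appendix C. Thus a limit per readout exists if and only if $\kappa$ is finite. Moreover, the error per readout can always be brought arbitrarily close to $2/\kappa$, which is below $\varepsilon_0/\alpha$ whenever $0<\alpha<\infty$.

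The lower bound is exact for *all-pole spectra*. Suppose that $C'$ is integrable and that, at the true parameter value,

$$
\operatorname{Re}\chi(i\omega)=\frac{A}{|P(i\omega)|^2}, \tag{8}
$$

where $A>0$ and $P$ is a nonconstant real polynomial with all its roots in $\operatorname{Re}s<0$. Then

$$
\mathcal F_*=\kappa^2/4. \tag{9}
$$

### B. Application to key parameters

*(i) Correlation time of Lorentzian noise.* For $C(t)=g^2e^{-|t|/\tau_c}$ we have $\chi=g^2/(s+1/\tau_c)$. With $x_B=\tau_c$, this gives $|\chi'(i\omega)|=\operatorname{Re}\chi(i\omega)$ at every frequency. Hence $\kappa=1$ and

$$
\mathcal F_*=\frac14,\qquad \varepsilon\ge\frac{2}{\sqrt{N_m}}. \tag{10}
$$

The constant $2$ is sharp for every value of $g\tau_c$. The information per readout is 54% larger than the filter-function optimum $\varepsilon_0^{-2}\approx0.162$.

Equation (10) also holds, and is sharp, for any mixture of Lorentzian lines with a common width scale,

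$$
C(t)=\int e^{-\lambda|t|/\tau_c}\cos(\nu t)\,d\mu(\lambda,\nu). \tag{11}
$$

Here $\mu$ is a finite positive measure on $\lambda>0$, $\nu\in\mathbb R$, with $\int(\lambda+|\nu|)\,d\mu<\infty$ (Appendix B).

*(ii) Coupling strength.* For $x_B=g$, we have $\kappa=\infty$ for every lineshape (Appendix A). The information per readout is therefore unbounded.

*(iii) Correlation time of differentiable noise.* Suppose that $C(t)=g^2c(t/\tau_c)$ and $\langle\dot\xi^2\rangle<\infty$. Then $\kappa=\infty$ for $x_B=\tau_c$ as well (Appendix A). This covers the symmetrized Ohmic, sub-Ohmic and super-Ohmic spectra with a sharp cutoff. It also covers the generalized Ornstein-Uhlenbeck spectra

$$
S_\beta(\omega)\propto\frac{\tau_c}{1+(\omega\tau_c)^\beta},\qquad\beta=2,4,6,\dots, \tag{12}
$$

when $\beta\ge4$.

When $\kappa=\infty$, the duration of the run sets the limit. For the family (12) we obtain the following laws as $T\to\infty$.

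| Parameter | Spectrum | Filter-function optimum [1] | $\mathcal F_*(T)$ |
|---|---|---|---|
| $g$ | $\beta\ge2$ | $0.648$ | $\Theta(T)$ |
| $\tau_c$ | $\beta=2$ | $0.162$ | $\to1/4$ |
| $\tau_c$ | $\beta=4$ | $1.46$ | $\Theta(\sqrt T)$ |
| $\tau_c$ | $\beta\ge6$ | $0.162\,(\beta-1)^2$ | $\Theta(T)$ |

**Table I.** Optimal QFI per readout on $\ln x_B$. The symbol $\Theta$ denotes matching lower and upper bounds (Appendices D and E), with constants that depend on $g$, $\tau_c$ and $\beta$.

The square-root law is intermediate between the two behaviors found for noisy memoryless channels in Ref. [10].

## IV. Control strategies that reach the bounds

### A. Reaching $\kappa^2/4$ by turning the coupling axis

With a fixed axis, the information resides in the length of the Bloch vector, and the noise erases it at the rate at which the vector shrinks. Two axes allow the signal to be stored in an orthogonal component whose decay is controlled separately.

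Choose a filter $f$ that nearly attains Eq. (6), and apply many weak, well-separated copies of it. Label the copies by a variable $x$ that increases from $0$ to $1$. Their amplitudes and polarizations are chosen so that the Bloch vector decays at rate $1/[2(1-x)]$, while the orthogonal component decays at rate $1/(2x)$. These profiles resemble the matched emission and absorption used in quantum state transfer [15].

At the nominal parameter value the orthogonal component stays empty. A change $\delta\theta$ transfers to it an amplitude approaching $\kappa\,\delta\theta/2$. Reading this component gives the lower bound in Eq. (7). For Lorentzian noise, a short Hahn echo is a suitable $f$.

Like the optimal filters of Ref. [1], this control is tuned to a nominal value of $x_B$.

### B. Converting the coupling strength $g$ into a phase

Divide time into slots of length $h$, and use pulses to set the coupling axis in successive slots to

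$$
\mathbf e_2,\ \mathbf e_1,\ -\mathbf e_2,\ -\mathbf e_1,\ -\mathbf e_2,\ -\mathbf e_1,\ \mathbf e_2,\ \mathbf e_1, \tag{13}
$$

repeated periodically. This is a pair of group commutators, a standard device of average Hamiltonian theory [16].

The cycle cancels slow noise at first order. At second order it rotates the probe about $\mathbf e_3$ by $2h^2\xi^2$. This angle has the same sign for every noise realization, so it accumulates at the mean rate

$$
a=\tfrac14hg^2\,[1+o(1)]\qquad(h\to0). \tag{14}
$$

Coherence survives up to $T\sim h^{-2}$. The accumulated phase is then of order $\sqrt T$, and the QFI is of order $T$ (Appendix D).

### C. Converting the correlation time $\tau_c$ into a phase

For $\beta\ge4$, insert a Hahn echo in each slot of the cycle (13). The slot then responds to $\dot\xi$ instead of $\xi$, and the mean rotation rate is

$$
a=\tfrac1{64}h^3\langle\dot\xi^2\rangle\,[1+o(1)],\qquad\langle\dot\xi^2\rangle\propto g^2/\tau_c^2. \tag{15}
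$$

Two processes limit the coherence. The spectral tail relaxes the probe at a rate of order $h^\beta$, and fluctuations of $\dot\xi^2$ dephase it at a rate of order $h^6$. For $\beta=4$ the tail dominates and the phase reaches order $T^{1/4}$. For $\beta\ge6$ it reaches order $T^{1/2}$. Squaring gives the last two rows of Table I.

Both cycles satisfy one precise statement. Let $m=0$ for $g$ and $m=1$ for $\tau_c$, and put

$$
k=2m+1,\qquad p=\min(k,\beta/2).
$$

In all the unbounded cases of Table I, $k<2p$. Fix a unit of time and a compact interval $I$ of values of $\theta$. For all small $h$ with $1/(8h)$ an integer, there are a smooth function $a(\theta)$ and an integer $N=\Theta(h^{-2p})$ with the following properties. A probe prepared along $\mathbf e_1$ satisfies

$$
\big|\mathbf r(T)-(\cos aT,\ \sin aT,\ 0)\big|\le\tfrac1{20},\qquad T=1,\dots,N, \tag{16}
$$

and

$$
a=O(h^k),\qquad|a'|=\Theta(h^k). \tag{17}
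$$

Both hold uniformly on $I$ (Appendix D).

## V. Estimation with logarithmically many readouts

A large QFI is a local property, and one readout still yields one bit. We now show that Eq. (16) gives a global estimator which needs only the interval $I$. We use phase estimation with random evolution times, an idea due to Refs. [17,18].

Given a target error $\varepsilon$, choose $h$ so that $Nh^k=\Theta(1/\varepsilon)$. This is possible because $k<2p$. Then proceed as follows.

*(i)* Draw $T_1,\dots,T_n$ independently and uniformly from $\{1,\dots,N\}$.

*(ii)* For each $T_j$, perform two runs. Read one along $\mathbf e_1$ and the other along $\mathbf e_2$, with outcomes $X_j,Y_j\in\{\pm1\}$.

*(iii)* Cover $a(I)$ by a grid of $O(1/\varepsilon)$ points with spacing at most $1/N$. Find the grid point $b$ that maximizes

$$
\Lambda(b)=\frac1n\sum_{j=1}^n\operatorname{Re}\big[(X_j+iY_j)e^{-ibT_j}\big],
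$$

and output $\hat\theta=a^{-1}(b)$.

By Eq. (16), the mean of $\Lambda(b)$ is within $1/20$ of $N^{-1}\sum_{T=1}^N\cos[(a-b)T]$. This average is at least $7/8$ at the grid point nearest to $a$. It is at most $\pi/(N|a-b|)\le1/2$ whenever $|a-b|\ge2\pi/N$.

By Hoeffding's inequality, $\Lambda(b)$ differs from its mean by more than $1/8$ with probability at most $2e^{-n/256}$. Except with probability $O(\varepsilon^{-1}e^{-n/256})$, the maximizer therefore lies within $2\pi/N$ of $a$. Equation (17) then gives $|\hat\theta-\theta|=O(\varepsilon)$. Taking $n=O(\log(1/\varepsilon))$ makes the failure probability $O(\varepsilon^2)$, so the root-mean-square error is $O(\varepsilon)$ throughout $I$.

Conversely, once its random choices are fixed, an estimator based on $N_m$ binary readouts takes at most $2^{N_m}$ values. Its mean-square error, averaged over $I$, is thus at least $|I|^24^{-N_m}/12$. The least possible number of binary readouts is therefore

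$$
\boxed{\ N_m=\Theta\big(\log(1/\varepsilon)\big)\ } \tag{18}
$$

for $g$ with $\beta\ge2$, and for $\tau_c$ with $\beta\ge4$. Each run lasts $O(\varepsilon^{-2})$, except for $\tau_c$ with $\beta=4$, where it lasts $O(\varepsilon^{-4})$.

## VI. Discussion

Equation (1) is the correct limit for control that keeps the coupling on one axis. Under general control, $\alpha$ must be replaced by $\kappa$, which compares the change of the complex spectrum with its dissipative part. For the Lorentzian correlation time this changes the sharp constant from $2.48$ to $2$. For the coupling strength, and for the correlation time of differentiable noise, it removes the limit. The saving in Eq. (18) concerns readouts, and it is paid for with longer runs.

Three questions remain open.

(a) For spectra outside the classes (8) and (11), Eq. (7) fixes a nonzero optimal error only within a factor of two. The prefactors of the growth laws in Table I are also undetermined.

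(b) We assumed ideal pulses of unlimited speed and no relaxation other than that caused by $\xi$. Pulse errors and a finite $T_1$ will cut off the growth in Table I, and the optimum under those constraints is unknown.

(c) The upper bounds concern classical noise. The lower bound $\kappa^2/4$ extends to Gaussian quantum baths (Appendix C). Such a bath can also polarize the probe, so an upper bound would require a different argument.

## Appendix A: Exact response and properties of $\kappa$

### 1. Wick series

For a continuous complex function $K$ on $[0,T]$, define

$$
M[K]=\sum_{j\ge0}\ \int\limits_{T>t_1>\dots>t_{2j}>0}\ \sum_{\text{pairings}}\ \prod_{(a<b)}K(t_a-t_b)\;L(t_1)\cdots L(t_{2j})\,d^{2j}t. \tag{A1}
$$

The $j$th term has norm at most $(\|K\|_\infty T^2/2)^j/j!$, so $M$ is an entire function of $K$. Wick's theorem gives

$$
\mathbf r=M[C]\,\mathbf v(0),\qquad\mathbf r'=\frac{d}{dz}M[C+zC']\Big|_{z=0}\mathbf v(0).
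$$

Every measurable $\mathbf n$ with $|\mathbf n|\le1$ is a weak-* limit of piecewise constant unit vectors. Each term of Eq. (A1), and of its derivative, integrates a tensor power of $\mathbf n$ against a fixed integrable kernel. Hence $\mathbf r$ and $\mathbf r'$ converge along such a sequence, and pulse sequences give the same suprema of Eq. (4).

### 2. The two expressions for $\kappa$

For bounded $K$, let $Q_K$ be the form (5) with kernel $K$, and let $\chi_K$ be the Laplace transform of $K$. Parseval's identity, applied to $e^{-\delta t}K(t)$, gives

$$
Q_K[f]=\lim_{\delta\downarrow0}\int\frac{d\omega}{2\pi}\,\chi_K(\delta+i\omega)\,|\hat f(\omega)|^2. \tag{A2}
$$

So the second supremum in Eq. (6) is at most the first.

Conversely, $f(t)=e^{-\bar st}$ on $t\ge0$ gives $Q_K[f]=\chi_K(s)/(2\operatorname{Re}s)$. Since $Q_K$ is continuous on $L^1$, truncations of this $f$ give the reverse inequality.

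For integrable kernels one may put $\delta=0$ in Eq. (A2). Then $\kappa$ is the least constant with $|\chi'(i\omega)|\le\kappa\operatorname{Re}\chi(i\omega)$ for all $\omega$.

### 3. Cases with $\kappa=\infty$

Let $\Phi(t)=e^{it}b(t)$, with $b\neq0$ real, smooth and supported in $[0,1]$. Put $\phi=d^3\Phi/dt^3$. For $j=0,2$, integration by parts shows that

$$
c_j=\iint_{t_1>t_2}\overline{\phi(t_1)}\,(t_1-t_2)^j\,\phi(t_2)\,dt_1dt_2
$$

is a nonzero imaginary multiple of $\int\omega^{5-j}|\hat b(\omega-1)|^2d\omega$. This integral is positive because $|\hat b|$ is even.

Take $f(t)=\phi(t/h)$ and let $h\to0$. For $x_B=g$, we have $Q=h^2g^2c_0+o(h^2)$ and $Q'=2Q$. Thus $|Q'|/\operatorname{Re}Q\to\infty$.

For $x_B=\tau_c$ and differentiable noise,

$$
C=g^2-\tfrac12\langle\dot\xi^2\rangle t^2+o(t^2),\qquad C'=-t\dot C=\langle\dot\xi^2\rangle t^2+o(t^2).
$$

Hence $\operatorname{Re}Q=o(h^4)$ and $Q'=h^4\langle\dot\xi^2\rangle c_2+o(h^4)$, and the ratio again diverges.

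## Appendix B: Derivation of the upper bounds per readout

The method is to continue the response to complex correlation functions, show that it remains bounded, and apply the Schwarz-Pick lemma.

### 1. A contraction property

*If $\gamma\ge0$ and $\operatorname{Re}Q_K[f]\ge-\gamma\|f\|_2^2$ for all bounded $f$ supported in $[0,T]$, then for every control*

$$
\|M[K]\|\le e^{\gamma T}. \tag{B1}
$$

To prove this, extend $K$ by $K(-t)=\overline{K(t)}$ for $t>0$. Divide $[0,T]$ into $n$ cells $I_j$ of length $\Delta$, and put

$$
\Gamma^0_{jl}=\int_{I_j}\int_{I_l}K(t_1-t_2)\,dt_2\,dt_1,\qquad\Gamma=\Gamma^0+2\gamma\Delta\,\mathbb 1.
$$

The hypothesis, applied to step functions, says that the Hermitian matrix $\Gamma$ is positive semidefinite. It is therefore a Gram matrix. Consequently there are self-adjoint bosonic field operators $B_j$ with vacuum correlations $\langle0|B_jB_l|0\rangle=\Gamma_{jl}$.

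Let $L_j$ be the average of $L$ over $I_j$, and define

$$
M_n=\langle0|\,V_n\cdots V_1\,|0\rangle,\qquad V_j=e^{B_j\otimes L_j}\,e^{-\gamma\Delta L_j^2}.
$$

The matrix $L_j$ is anti-Hermitian with $\|L_j\|\le1$. So the first factor of $V_j$ is unitary and the second has norm at most $e^{\gamma\Delta}$. Thus $\|M_n\|\le e^{\gamma T}$.

Normal ordering gives $e^{B_j\otimes L_j}={:}e^{B_j\otimes L_j}{:}\;e^{\Gamma_{jj}L_j^2/2}$. The factor $e^{-\gamma\Delta L_j^2}$ therefore cancels exactly the term added to $\Gamma^0$. By Wick's theorem, $M_n$ equals the series (A1) with $L$ replaced by $L_j$ on $I_j$, and with the kernel replaced by $\Gamma^0_{jl}/\Delta^2$ on $I_j\times I_l$.

These step functions converge boundedly and almost everywhere as $n\to\infty$. Dominated convergence gives $M_n\to M[K]$, which proves Eq. (B1).

### 2. General spectra

Fix a control, an initial state and a unit vector $\mathbf u$. For a holomorphic family $K_z$ with $K_0=C$ and $dK_z/dz|_0=C'$, set

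$$
w(z)=\mathbf u\cdot M[K_z]\,\mathbf v(0).
$$

Suppose that $\operatorname{Re}Q_{K_z}\ge0$ for $|z|<\rho$. Then $|w|\le1$ on this disk, by Eq. (B1). The Schwarz-Pick lemma gives

$$
|\mathbf u\cdot\mathbf r'|\le\frac{1-(\mathbf u\cdot\mathbf r)^2}{\rho},\qquad\text{hence}\qquad\mathcal F\le\rho^{-2}. \tag{B2}
$$

For $K_z=C+zC'$, Eq. (6) gives $\operatorname{Re}Q_{K_z}\ge(1-\kappa|z|)\operatorname{Re}Q$. We may thus take $\rho=1/\kappa$, which proves $\mathcal F_*\le\kappa^2$.

### 3. All-pole spectra

Assume Eq. (8) and $0<\kappa<\infty$. The other cases follow from Eq. (7). The function

$$
\psi(s)=\frac{\chi'(s)P(s)P(-s)}{2A}
$$

is holomorphic in the right half-plane, continuous on its closure, and polynomially bounded. On the imaginary axis it equals $\chi'/(2\operatorname{Re}\chi)$. By the Phragmén-Lindelöf principle, $|\psi|\le\kappa/2$ on the whole half-plane.

For $|z|<2/\kappa$, define

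$$
\chi_z=\chi+\frac{z\chi'}{1-z\psi}.
$$

The added term lies in the Hardy space $H^2$, since $C'$ is bounded and integrable. On the imaginary axis it is bounded by a multiple of the integrable function $\operatorname{Re}\chi$, locally uniformly in $z$. By the Paley-Wiener theorem, $\chi_z$ is the Laplace transform of a bounded continuous function $K_z$. This family is holomorphic in $z$, with $K_0=C$ and $dK_z/dz|_0=C'$.

On the imaginary axis,

$$
\operatorname{Re}\chi_z=\operatorname{Re}\chi\;\operatorname{Re}\frac{1+z\psi}{1-z\psi}\ge0.
$$

Parseval's identity gives $\operatorname{Re}Q_{K_z}\ge0$. Equation (B2) then applies with $\rho=2/\kappa$, so $\mathcal F_*\le\kappa^2/4$.

### 4. Mixtures of Lorentzians

In Eq. (11), obtain $K_z$ by replacing $\tau_c$ with $\tau_z=\tau_c(2+z)/(2-z)$, for $|z|<2$. Then $\operatorname{Re}(1/\tau_z)>0$ and $dK_z/dz|_0=C'$. The Laplace transform of $K_z$ is a positive mixture of the functions $(s+\lambda/\tau_z\pm i\nu)^{-1}$, each of which has positive real part. Equations (A2) and (B2) give $\mathcal F_*\le1/4$.

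For small $t>0$, we have $C=g^2-ct+o(t)$ and $C'=ct+o(t)$, where $c=\int\lambda\,d\mu/\tau_c$. A Hahn echo of duration $h$ therefore has $Q=ch^3/12+o(h^3)$ and $Q'=-ch^3/12+o(h^3)$. Thus $\kappa\ge1$, and the lower bound in Eq. (7) gives $\mathcal F_*=1/4$.

## Appendix C: Attainment of $\kappa^2/4$

Take any filter $f$ admitted in Eq. (6), and normalize it so that $\operatorname{Re}Q[f]=1$ at the nominal value $\theta_0$. Fix $0<\delta<1/2$ and a smooth function $\mathbf q(x)\in\mathbb C^2$ on $[\delta,1-\delta]$.

*The pulses.* We apply $n$ pulses, labeled by $x_j=\delta+j\Delta$ with $\Delta=(1-2\delta)/n$. Between them $\mathbf n=0$. During pulse $j$, the vector $\mathbf n$ lies in the $\mathbf e_1\mathbf e_2$ plane and satisfies

$$
\mathbf m(t):=\mathbf e_3\times\mathbf n(t)=\sqrt{2\Delta}\,\operatorname{Re}\big[\zeta_j\overline{f(t)}\,\mathbf q(x_j)\big].
$$

Here $t$ is measured within the pulse, and the $\zeta_j$ are independent and uniform on $\{\pm1,\pm i\}$. For large $n$ we have $|\mathbf n|\le1$.

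*Factorization.* First let the gaps between pulses tend to infinity. In Eq. (A1) and its derivative, the average over signs removes every term with an odd number of vertices in some pulse. A surviving term that links different pulses thus has at least two linking contractions. At least one of these is an undifferentiated $C$, which tends to zero.

The total active time is fixed and $C'$ is bounded, so dominated convergence applies. Both $\mathbf r$ and $\mathbf r'$ converge to their values for the product of the single-pulse averages.

*One pulse.* A single-pulse average contains only even products of the matrices $L$, so it preserves the plane. On that plane, $L(t_1)L(t_2)=-\mathbf m(t_1)\mathbf m(t_2)^{\mathsf T}$. The average is therefore

$$
\mathbb 1-\Delta\operatorname{Re}\big[Q\,\mathbf q\mathbf q^\dagger\big]+O(\Delta^2),
$$

with the real part taken entrywise. The remainder is also $O(\Delta^2)$ after differentiation in $\theta$. As $n\to\infty$, the Bloch vector and its derivative converge to those of the solution of

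$$
\frac{d\mathbf r}{dx}=-\operatorname{Re}\big[Q\,\mathbf q\mathbf q^\dagger\big]\mathbf r. \tag{C1}
$$

*Choice of $\mathbf q$.* Let $Q_0$ and $Q_0'$ be the nominal values of $Q$ and $Q'$, and put

$$
q_1=\frac1{\sqrt{2(1-x)}},\qquad q_2=\frac{e^{-i\arg Q_0'}}{\sqrt{2x}}.
$$

Let $(\mathbf e,\mathbf e_\perp)$ be an orthonormal frame of the plane that turns according to $d\mathbf e/dx=-\operatorname{Re}(Q_0q_1q_2)\,\mathbf e_\perp$. Take $\mathbf q=q_1\mathbf e+q_2\mathbf e_\perp$ and $\mathbf r(\delta)=\mathbf e(\delta)$.

Write $\mathbf r=r_1\mathbf e+r_2\mathbf e_\perp$. Equation (C1) gives

$$
\frac{dr_2}{dx}=-\frac{\operatorname{Re}Q}{2x}\,r_2-\operatorname{Re}\big[(Q-Q_0)q_1q_2\big]r_1.
$$

At $\theta_0$, we therefore have $r_2=0$ and $r_1=\sqrt{(1-x)/(1-\delta)}$. Differentiating in $\theta$ yields

$$
\frac{d}{dx}\big(\sqrt x\,r_2'\big)=-\frac{|Q_0'|}{2\sqrt{1-\delta}},\qquad\text{so}\qquad|r_2'(1-\delta)|=\frac{|Q_0'|}{2}\,\frac{1-2\delta}{1-\delta}.
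$$

Now use $\mathcal F\ge|\mathbf r'|^2$, let $\delta\to0$, and take the supremum over $f$. This proves $\mathcal F_*\ge\kappa^2/4$, including the case $\kappa=\infty$.

*Quantum baths.* The construction also applies to a centered stationary Gaussian quantum bath, initially uncorrelated with the probe, whose correlation function obeys the same assumptions. Wick's theorem gives the same factorization. The sign average makes each pulse covariant under a $\pi$ rotation about $\mathbf e_3$, so the in-plane components still evolve among themselves. At second order, the imaginary part of the correlation function acts on them through $[\sigma_a,\{\sigma_b,\sigma_c\}]=0$. Equation (C1) thus holds with $C$ the symmetrized correlation function.

## Appendix D: Analysis of the commutator cycles

Throughout, the spectrum is (12), and estimates are uniform for $\theta\in I$. For random quantities, $O(\cdot)$ refers to any fixed $L^q$ norm with $q<\infty$. We put $\eta=h^p$. The possible pairs $(p,k)$ are $(1,1)$, $(2,3)$ and $(3,3)$.

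To differentiate in $\theta$, generate all the processes from one white noise, filtered by the square root of their spectra. The logarithmic derivative of the spectrum is bounded. Hence $\xi'$ is a stationary Gaussian process whose spectrum, like that of $\xi$, is $O\big((1+\omega^\beta)^{-1}\big)$.

### 1. One cycle

The rotation angle in slot $l$ is

$$
y_l=\int\xi(t)\,\varphi(t/h-l)\,dt.
$$

For $m=0$, $\varphi=1$ on $[0,1]$. For $m=1$, $\varphi=-1$ on the first half of $[0,1]$ and $+1$ on the second.

The $m$th time derivatives of $\xi$ and $\xi'$ are mean-square continuous. In a cycle that starts at $t_0$, it follows that

$$
y_l=4^{-m}h^{m+1}\xi^{(m)}(t_0)+o(h^{m+1}),
$$

and the same expansion holds for $y_l'$ with $\xi'$ in place of $\xi$.

Write the propagator of cycle $i$ as $U_i=\mathbb 1+Y_i+Z_i$, where $Y_i=\int\xi L\,dt$ is the linear part. If all eight angles equal $y$, the cycle (13) gives $\mathbb 1+2y^2G+O(y^3)$, where $G\mathbf v=\mathbf e_3\times\mathbf v$. Taylor's theorem therefore yields

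$$
Z_i,\,Z_i'=O(h^{k+1}),\qquad\langle Z_i\rangle=2\cdot16^{-m}h^{k+1}\big\langle(\xi^{(m)})^2\big\rangle\,G+o(h^{k+1}). \tag{D1}
$$

By the expansion of $y_l'$, the last formula also holds after differentiation in $\theta$.

Along each axis, the signs in Eq. (13) have generating polynomial $(1-z^2)(1-z^4)$, up to a shift. This polynomial has a double zero at $z=1$, and $\varphi$ has $m$ vanishing moments. Each component of $\mathbf n$ thus has $m+2\ge p$ vanishing moments on a cycle.

On any string of cycles of total duration $t$, each component is consequently the $p$th derivative of a function of size $O(h^p)$ supported on that string. Since $\omega^{2p}S_\beta(\omega)$ is bounded, Parseval's identity gives

$$
\sum_iY_i,\ \sum_iY_i'=O(\eta\sqrt t). \tag{D2}
$$

In particular, $U_i-\mathbb 1$ and $U_i'$ are $O(\eta\sqrt h)$.

### 2. One unit of time

Let $\Pi$ be a product of at most $1/(8h)$ consecutive cycles. Write $\Pi_{<i}$ and $\Pi_{>i}$ for its parts before and after cycle $i$. All these matrices are orthogonal, so telescoping first gives $\Pi-\mathbb 1=O(\eta/\sqrt h)$. Insert this bound into the identity

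$$
\Pi-\mathbb 1=\sum_i(Y_i+Z_i)+\sum_i(U_i-\mathbb 1)(\Pi_{<i}-\mathbb 1). \tag{D3}
$$

By Eqs. (D1) and (D2), it improves to $\Pi-\mathbb 1=O(\eta+h^k+\eta^2/h)=O(\eta)$.

Let $R$ be the propagator over one unit of time. Use the improved bound in Eq. (D3) and in $R'=\sum_i\Pi_{>i}U_i'\Pi_{<i}$. Since $\langle Y_i\rangle=\langle Y_i'\rangle=0$, we obtain

$$
\langle R\rangle=\mathbb 1+\sum_i\langle Z_i\rangle+O(\eta^2/\sqrt h),\qquad\langle R\rangle'=\sum_i\langle Z_i'\rangle+O(\eta^2/\sqrt h). \tag{D4}
$$

For each of the three pairs $(p,k)$, the remainder is $o(h^k)$.

Conjugating $R$ by $\operatorname{diag}(-1,-1,1)$ is equivalent to $\xi\to-\xi$. The antisymmetric part of $\langle R\rangle$ is therefore exactly a multiple $a(\theta)G$ of $G$. This defines $a$. Equations (D1) and (D4) give Eqs. (14), (15) and (17).

Finally, $R+R^{\mathsf T}-2=-(R-\mathbb 1)^{\mathsf T}(R-\mathbb 1)=O(\eta^2)$ and $a=O(\eta)$. Hence

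$$
\langle R\rangle=e^{aG}+O(\eta^2). \tag{D5}
$$

### 3. Long times

The vector $(\xi,\dot\xi,\dots,\xi^{(\beta/2-1)})$ is a stable linear Markov diffusion. For Gaussian variables, the maximal correlation between square-integrable functions equals the maximal linear correlation [19]. The maximal correlation $\varrho(t)$ between two portions of the path separated by a gap $t$ therefore decays exponentially.

Let $R_j$ be the propagator on $[j-1,j]$, and put $W_j=R_j\cdots R_1$ with $W_0=\mathbb 1$. Telescoping twice gives

$$
\langle W_T\rangle-\langle R\rangle^T=\sum_{j=1}^T\langle R\rangle^{T-j}\sum_{i<j}\big\langle(R_j-\langle R\rangle)(R_i-\mathbb 1)W_{i-1}\big\rangle,
$$

where the superscripts are matrix powers.

In each expectation, the first factor is centered, is $O(\eta)$, and depends only on times after $j-1$. The remaining product is $O(\eta)$ and depends only on times before $i$. The expectation is thus $O\big(\eta^2\varrho(j-1-i)\big)$. Summing, and using Eq. (D5) with $\|\langle R\rangle\|\le1$, we find

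$$
\langle W_T\rangle=e^{TaG}+O(T\eta^2).
$$

Choosing $N=\lfloor c/\eta^2\rfloor$ with a small enough constant $c$ proves Eq. (16).

### 4. Lower bounds on the QFI

Let $\theta_0$ be interior to $I$, and take $T=N$. By Eq. (17), the phase $Na$ changes by $\pi$ over an interval of length $O(h^{2p-k})$ immediately below $\theta_0$. By Eq. (16), $\mathbf r$ changes by at least $1.9$ over this interval. At some point $\theta_1$ of the interval, $|\mathbf r'|$ is therefore at least a constant times $h^{k-2p}$.

We transfer this slope to $\theta_0$ by rescaling. Let $b=e^{\theta_1-\theta_0}\le1$. For $g$, replace $\mathbf n(t)$ by $b\,\mathbf n(t)$. For $\tau_c$, replace it by $b\,\mathbf n(bt)$. Either change translates the response as a function of $\theta$, preserves $|\mathbf n|\le1$, and alters the duration by a factor $1+o(1)$.

Since $N=\Theta(h^{-2p})$ and $\mathcal F_*(T)$ is nondecreasing, for all large $T$ we have

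$$
\mathcal F_*(T)\ge c\,T^{\,2-k/p}
$$

with some $c>0$. These are the lower bounds in Table I.

## Appendix E: Upper bounds at finite duration

### 1. Growth is at most linear

The spectra (12) have the form (8), with $P$ monic of degree $d=\beta/2$. For a fixed control and readout direction, $|\mathbf u\cdot\mathbf r'|/\sqrt{1-(\mathbf u\cdot\mathbf r)^2}$ is a seminorm in the perturbation $C'$. We split $C'$ into two parts and bound each.

Let $D$ be the function whose Laplace transform is $A/P(s)^2$. On the imaginary axis, $|\chi_D|=\operatorname{Re}\chi$. By the argument of Appendix B 2, the seminorm of $D$ is at most $1$.

At $s=i\omega$, both $\operatorname{Re}\chi'$ and $\operatorname{Re}\chi_D$ have the form $A\,E(s)/[P(s)P(-s)]^2$, with $E$ an even real polynomial of degree at most $2d$. For $D$ we have $E=[P(s)^2+P(-s)^2]/2$, which has degree exactly $2d$. Subtracting a fixed multiple of $D$ from $C'$ thus leaves a polynomial $E$ of degree at most $2d-2$.

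Any such polynomial can be written as

$$
E(s)=-P(s)V(-s)-P(-s)V(s),
$$

with $V$ real and $\deg V<d$. Indeed, the map $V\mapsto E$ is injective because $P(s)$ and $P(-s)$ are coprime, and both spaces have dimension $d$.

The remaining perturbation is therefore generated by $P\to P+zV$ at fixed $A$. In the equation $P(d/dt)\,\xi=\sqrt{2A}\times(\text{white noise})$, this changes only the drift and the stationary initial law. By Girsanov's formula [20], the entire noise path on $[0,T]$ carries Fisher information

$$
O(1)+\frac{T}{2A}\big\langle[V(d/dt)\,\xi]^2\big\rangle
$$

on $z$. A readout of the probe cannot carry more. Adding the two seminorms gives $\mathcal F_*(T)=O(1+T)$, for both $g$ and $\tau_c$.

### 2. The square-root law

Let $\beta=4$ and $x_B=\tau_c$. The function $\chi$ is rational, $C(0)$ does not depend on $\tau_c$, and $\dot C(0)=0$. Hence

$$
|\chi'(i\omega)|\le c_1(1+|\omega|)^{-3},\qquad\operatorname{Re}\chi(i\omega)\ge c_2(1+|\omega|)^{-4},
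$$

with positive constants $c_1,c_2$.

Young's inequality gives $y^{-3}\le T^{1/4}(y^{-4}+T^{-1})$ for $y>0$. So there is a radius $\rho=cT^{-1/4}$ such that $\operatorname{Re}(\chi+z\chi')\ge-1/T$ on the imaginary axis for $|z|\le\rho$.

Apply Eq. (B1) with $\gamma=1/T$ to $K_z=C+zC'$. It gives $|w(z)|\le e$ for $|z|\le\rho$. By Cauchy's estimate, $|d^2w/dz^2|\le8e/\rho^2$ for $|z|\le\rho/2$.

For real $|z|\le1/3$, the function $K_z$ is a true correlation function, because $|S_4'|\le3S_4$. There $w$ is real and $|w|\le1$. Take $T$ large enough that $\rho\le1/3$, choose the sign of $\mathbf u$ so that $w(0)\ge0$, and put $\Delta=1-w(0)$.

Taylor's theorem at $z=\pm\rho\sqrt\Delta/2$, together with $w\le1$, gives

$$
\tfrac12\rho\sqrt\Delta\,|\mathbf u\cdot\mathbf r'|\le(1+e)\Delta.
$$

Since $1-w(0)^2\ge\Delta$, Eq. (4) yields

$$
\mathcal F_*(T)\le\frac{4(1+e)^2}{\rho^2}=O(\sqrt T).
$$

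This completes the derivation of Table I.
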